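\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Rh}{\widehat{\mathbb R}}
\newcommand{\dd}{\mathrm d}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Uniform-in-time mean-field limit for deterministic networks of
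quadratic integrate-and-fire neurons with rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a network of $N$ heterogeneous quadratic integrate-and-fire neurons
coupled through their spikes, without any noise. For Lorentzian excitabilities,
this is the network behind the firing rate equations of Montbri\'o, Paz\'o and
Roxin. We prove that its synaptic activity stays close to the mean-field steady
states, in mean square over any time interval of length $T$, with an error of
order $D_N^{1/14}+T^{-1/2}$. Here $D_N$ is the Kolmogorov distance between the
empirical and the limiting distribution of the excitabilities. The result holds
for every initial configuration of the voltages, in two regimes. First, for a
coupling of any sign and strength away from the saddle-node values, provided the
synapses are slow enough. Second, for any synaptic time, provided the coupling
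is weak enough. The thresholds do not depend on $N$, and the population contains
both firing and silent neurons. In particular, letting $t\to\infty$ before
$N\to\infty$ gives the mean-field firing rates. The proof combines an $H^{1/2}$
smoothing estimate, obtained by averaging over the excitability, with a trace
formula for Schr\"odinger operators.
\end{abstract}

\noindent{\bf MSC2020 subject classification:} 34C15, 92B20, 82C22, 34L25.

\tableofcontents

\section{Introduction}

Large populations of spiking neurons are commonly described by a few equations
for their mean firing rate. The quadratic integrate-and-fire (QIF) neuron, or
theta neuron \cite{EK}, has a special place in this theory, because such
equations can be computed exactly when the number $N$ of neurons is infinite
\cite{LBS,MPR}. They are used to predict the long-time behaviour of finite
networks, such as steady firing rates and bistability. This amounts to taking
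$t\to\infty$ before $N\to\infty$, whereas a mean-field limit takes the limits in
the opposite order. In the absence of noise, exchanging them is a well-known
difficulty. For the Kuramoto model it is the finite-$N$ problem raised by Kopell
and recorded by Strogatz \cite{Str}: does a large finite population stay close to
the mean-field prediction for most of the time? The goal of this paper is to
answer this question for QIF networks with slow synapses or weak coupling.

Let us introduce the network. The voltages solve
\begin{equation}\label{net}
\dot V_j=V_j^2+\eta_j+J s^N_t,\qquad j=1,\dots,N,
\end{equation}
where $\eta_j\in\R$ is the excitability of neuron $j$ and $J\in\R$ is the
coupling. When $V_j$ reaches $+\infty$, the neuron emits a spike and restarts
from $-\infty$. If $t_{j,k}>0$ are the spike times, the synaptic activity $s^N$
solves
\begin{equation}\label{syn}
\tau\,\dd s^N_t=-s^N_t\,\dd t+R^N(\dd t),\qquad
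R^N:=\frac1N\sum_{j=1}^N\sum_k\delta_{t_{j,k}},
\end{equation}
with a synaptic time $\tau>0$. A neuron with constant total input $E$ fires at
rate $\sqrt{E_+}/\pi$. Hence, if the excitabilities are distributed according to
a density $g$, the steady activities predicted by mean-field theory form the set
\begin{equation}\label{steady}
\cS:=\{s\ge0:\ s=\Phi(Js)\},\qquad
\Phi(I):=\frac1\pi\int_\R\sqrt{(\eta+I)_+}\;g(\eta)\,\dd\eta .
\end{equation}
When $g$ is the Lorentzian with centre $\bar\eta$ and half-width $\Delta$, these
are the steady values of $s$ in the equations of \cite{MPR,DRM}:
\begin{equation}\label{mpr}
\dot r=\frac{\Delta}{\pi}+2rv,\qquad
\dot v=v^2+\bar\eta+Js-\pi^2r^2,\qquad \tau\dot s=r-s .
\end{equation}

Very little can be said about the law of the voltages at a late time, since the
network has no known mixing property. We therefore look for an estimate, on a
long time window, which holds for the \emph{worst} configuration at the beginning
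of the window. Writing $D_N$ for the Kolmogorov distance between the empirical
distribution of the $\eta_j$ and $g$, we obtain the following results.
\begin{itemize}
\item[(a)] For the network \eqref{net}--\eqref{syn}, with slow synapses or weak
coupling, any initial voltages, any $t_0\ge0$ and any $T\ge1$,
\[
\frac1T\int_{t_0}^{t_0+T}\dist(s^N_t,\cS)^2\,\dd t\lesssim D_N^{1/14}+T^{-1/2}.
\]
See Theorem~\ref{thm:main}. The long-time firing rate of every single neuron is
then close to its mean-field value, see Corollary~\ref{cor}.
\item[(b)] For neurons driven by an arbitrary small input, the population spike
train obeys a linear response estimate in $L^2$, uniformly over the initial
voltages. This is the main ingredient of (a), see Theorem~\ref{thm:resp}.
\end{itemize}

The time average in (a) cannot be removed, and some restriction on $(J,\tau)$ is
needed, see Remark~\ref{rk:limits}. Our thresholds are not explicit, and we do not
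claim that they or the exponents are optimal. We do not treat the oscillatory
regimes of \eqref{mpr}, nor Kopell's problem for the Kuramoto model itself.

\medskip
We now compare these results with earlier work. First, the reduction \eqref{mpr}
and its relatives \cite{LBS,MPR} rest on the ansatz of Ott and Antonsen \cite{OA},
which reflects the M\"obius structure of the flow \cite{MMS}. The linear stability
of asynchronous states of infinite networks was studied by Abbott and van
Vreeswijk \cite{AvV} and, for heterogeneous QIF neurons, by Hansel and Mato
\cite{HM}. Finite-size fluctuations around \eqref{mpr} have been described
formally, see Klinshov and Kirillov \cite{KK}. For slow synapses, Ermentrout
\cite{Erm} derived rate equations by averaging. The error of that approximation
vanishes as $\tau\to\infty$, while in (a) the time $\tau$ is fixed and the error
vanishes as $N\to\infty$.

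Second, for oscillators without noise, the mean-field limit on bounded time
intervals is classical \cite{Lan}, and Gr\"onwall's lemma extends it to times of
order $\log N$. We refer to Dietert and Fernandez \cite{DF} for the long-time
behaviour of the limiting equation. Estimates for finite systems on unbounded
intervals are available when all the units lock or come to rest, see for instance
\cite{HKPZ,Ryoo}. In our setting a positive fraction of the neurons fires forever,
at distinct rates, and another positive fraction is silent. We are not aware of
an earlier uniform-in-time mean-field estimate for \eqref{net}--\eqref{syn} in
this situation.

Third, uniform-in-time estimates are much better understood for noisy systems,
see for instance Delarue and Tse \cite{DT}. A standard route is to work on
successive time intervals, with constants that do not depend on the state at the
beginning of the interval, and to close the estimate by a smallness assumption.
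See Cazacu, Richard and Toma\v{s}evi\'c \cite{CRT} for singular diffusions. We also
proceed window by window, but the smoothing comes from the heterogeneity of the
neurons instead of a Brownian motion.

Lastly, our tools come from spectral theory. Lemma~\ref{lem:avg} is a form of
spectral averaging and Kato smoothing \cite{Kato,Sim}, and we prove it through
Hilbert's inequality, in the manner of Montgomery and Vaughan \cite{MV}. The use
of the trace formula of Zakharov and Faddeev \cite{ZF} to bound transfer matrices
is due to Deift and Killip \cite{DK}. The two are joined by a logarithmic
inequality of Brezis--Gallouet type \cite{BG}.

\paragraph{Organisation of the paper.}
Section~\ref{sec:main} contains the assumptions, the main results and the scheme
of their proofs. Section~\ref{sec:reg} establishes the regularity of time
integrals along orbits. Section~\ref{sec:osc} controls the dependence of a spike
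train on the initial voltage. Section~\ref{sec:resp} compares the microscopic and
macroscopic spike trains and proves Theorem~\ref{thm:resp}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and
Corollary~\ref{cor} in Section~\ref{sec:cor}. Well-posedness is treated in
Appendix~\ref{app}.

\section{Main result}\label{sec:main}

\subsection{Notations and definitions}

\begin{itemize}
\item $\Rh=\R\cup\{\infty\}$ is the projective line, $\HH$ is the open upper
half-plane, $\sqrt z$ is the principal square root, and $\osc Y=\sup Y-\inf Y$.

\item For a function of time, $\|F\|$ is the $L^2$ norm and
$\|F\|_{H^1}=\|F\|+\|F'\|$. For a function $\Psi(t,V)$, $\|\Psi\|$ is the norm of
$L^2(\R^2,\dd t\,\dd V)$.

\item Let $q$ be real, Borel and locally bounded. An \emph{orbit} of
$\dot V=V^2+q(t)$ is a function $V=-\dot\psi/\psi$ with values in $\Rh$, where
$\psi\not\equiv0$ is a real solution of $\ddot\psi+q\psi=0$. Its \emph{spikes} are
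the zeros of $\psi$. The flow acts on $\Rh$ by orientation-preserving M\"obius
maps.

\item For $\nu>0$, the angle $\theta$ of an orbit is defined by
$(\nu\psi,\dot\psi)=\varrho\,(\sin\theta,\cos\theta)$. Then
\begin{equation}\label{angle}
V=-\nu\cot\theta,\qquad \dot\theta=\nu+\nu^{-1}(q-\nu^2)\sin^2\theta .
\end{equation}
Spikes are the times at which $\theta\in\pi\Z$, and these levels are crossed
upwards at speed $\nu$.

\item By Sturm's comparison theorem, if $q\le\bar q$ then consecutive spikes are at
least $\pi/\sqrt{\bar q_+}$ apart. Moreover, if $\underline q\le q\le\bar q$ on
$[a,b]$, the number $n$ of spikes in $(a,b]$ satisfies
\begin{equation}\label{sturm}
\frac{b-a}{\pi}\sqrt{\underline q_+}-1\le n\le\frac{b-a}{\pi}\sqrt{\bar q_+}+1 .
\end{equation}

\item For a bounded Borel function $\phi$ on $\Rh$, with Fourier series
$\phi(-\nu\cot\theta)=\sum_\ell\hat\phi_\ell e^{2i\ell\theta}$, we set
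\[
|\phi|_{1/2}^2:=2\pi\sum_{\ell\in\Z}|\ell|\,|\hat\phi_\ell|^2
=\frac1{2\pi}\iint_{\R^2}\frac{|\phi(V)-\phi(V')|^2}{|V-V'|^2}\,\dd V\dd V'.
\]
The second expression (Douglas' formula) shows that this seminorm does not depend
on $\nu$ and is invariant under M\"obius maps.

\item $D_N:=\sup_{x\in\R}\big|\frac1N\#\{j:\eta_j\le x\}-\int_{-\infty}^xg\big|$.
Note that $0<D_N\le1$.
\end{itemize}

\subsection{Uniform-in-time mean-field limit}

\begin{assumption}\label{as:g}
The function $g$ is a probability density. For some $b>0$, it extends
holomorphically to a neighbourhood of $\{|\im\eta|\le b(1+|\re\eta|)\}$, and
$|g(\eta)|\le C(1+|\eta|)^{-2}$ on this set.
\end{assumption}

This includes Lorentzians, Gaussians and their finite mixtures. The function
$\Phi$ is then positive, nondecreasing and smooth (see \eqref{Phi} below), and
$\Phi(I)\le C(1+|I|^{1/2})$. In particular $\cS$ is compact and nonempty.

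\begin{assumption}\label{as:data}
For some $M>0$, we have $\frac1N\sum_{j=1}^N|\eta_j|^{3/4}\le M$ and
$0\le s^N_0\le M$.
\end{assumption}

No assumption is made on the initial voltages.

\begin{proposition}\label{prop:wp}
Under Assumption~\ref{as:data}, for any initial voltages in $\Rh^N$, the network
\eqref{net}--\eqref{syn} has a unique global solution with $s^N$ right-continuous.
It satisfies $0\le s^N_t\le\Sigma$ for all $t\ge0$, where $\Sigma$ depends only on
$M$ and on upper bounds for $|J|$ and $1/\tau$.
\end{proposition}

We say that $J$ is \emph{nondegenerate} if $J\Phi'(Js)\ne1$ for all $s\in\cS$. The
set $\cS$ is then finite. Every $J\le0$ is nondegenerate, and in that case $\cS$
is a single point. The degenerate couplings are critical values of
$I\mapsto I/\Phi(I)$, so they form a null set.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:g} and~\ref{as:data} hold. There exist thresholds
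$\tau_0(g,J,M)<\infty$ and $J_0(g,\tau,M)>0$ with the following property. Assume
that either
\begin{itemize}
\item[\rm(S)] $J$ is nondegenerate and $\tau\ge\tau_0$, or
\item[\rm(W)] $\tau>0$ and $|J|\le J_0$.
\end{itemize}
Then there is $C=C(g,J,\tau,M)$ such that for any $N\ge1$, any initial voltages,
any $t_0\ge0$ and any $T\ge1$,
\begin{equation}\label{main1}
\frac1T\int_{t_0}^{t_0+T}\dist(s^N_t,\cS)^2\,\dd t\le C\big(D_N^{1/14}+T^{-1/2}\big).
\end{equation}
Moreover, for each solution there is $s_*\in\cS$ such that
\begin{equation}\label{main2}
\limsup_{T\to\infty}\frac1T\int_0^T|s^N_t-s_*|^2\,\dd t\le CD_N^{1/14}.
\end{equation}
\end{theorem}

\begin{remark}\label{rk:limits}
No pointwise estimate of this kind can hold. Already for $J=0$, given any $t_1>0$,
one can choose the initial voltages so that all the neurons with $\eta_j>0$ spike
at time $t_1$. Then $s^N$ makes a jump of order $1/\tau$, however large $N$ is. A
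restriction on the parameters is also to be expected, since \eqref{mpr} has stable
oscillations for suitable inhibitory couplings and fast synapses \cite{DRM}.
\end{remark}

Theorem~\ref{thm:main} is deduced from the following estimate on driven neurons.

\begin{theorem}\label{thm:resp}
Suppose that Assumptions~\ref{as:g} and~\ref{as:data} hold, and let
$A,\varepsilon>0$. There exist $\delta\in(0,1]$ and $C>0$, depending only on
$g,M,A,\varepsilon$, such that the following holds. Let $L\ge1$ and $|I|\le A$, and
let $u:[0,L]\to[-\delta,\delta]$ be Borel. Let $R^N$ be the normalised spike train
of arbitrary orbits of $\dot V_j=V_j^2+\eta_j+I+u(t)$, $j=1,\dots,N$. Then, for any
Lipschitz function $F$ on $[0,L]$ with $F(0)=F(L)=0$,
\begin{multline*}
\Big|\int F\,\dd R^N-\int_0^LF\,\big(\Phi(I)+\Phi'(I)u\big)\,\dd t\Big|\\
\le\big(\|u\|+L^{1/4}\big)\big(\varepsilon\|F\|+C\|F'\|\big)
+C\|F\|_{W^{1,\infty}}\big(L^{1/2}+L^7D_N\big).
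\end{multline*}
\end{theorem}

The next corollary states that the network fires asynchronously on every fixed
time scale, and identifies the rate of each neuron.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:main}, let $s_*$ be as in \eqref{main2}.
\begin{itemize}
\item[\rm(i)] For any $w>0$,
\[
\limsup_{T\to\infty}\frac1T\int_0^T\Big|\frac{R^N((t,t+w])}{w}-s_*\Big|^2\dd t
\le C(1+w^{-2})D_N^{1/14}.
\]
\item[\rm(ii)] If $n_j(T)$ is the number of spikes of neuron $j$ in $(0,T]$, then
\[
\max_{1\le j\le N}\ \limsup_{T\to\infty}
\Big|\frac{n_j(T)}T-\frac{\sqrt{(\eta_j+Js_*)_+}}\pi\Big|\le CD_N^{1/56}.
\]
\end{itemize}
\end{corollary}

\begin{example}[Lorentzian excitabilities]
For the Lorentzian density, $\Phi(I)=\pi^{-1}\re\sqrt{\bar\eta+I+i\Delta}$. The usual
choice in simulations is
$\eta_j=\bar\eta+\Delta\tan\big(\frac\pi2\frac{2j-N-1}{N+1}\big)$. The moment bound
in Assumption~\ref{as:data} then holds uniformly in $N$, and $D_N\le1/(N+1)$. Under
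{\rm(S)} or {\rm(W)}, the activity of every solution is thus within $CN^{-1/14}$ of
a steady state of \eqref{mpr}, in long-time mean square. Case {\rm(S)} includes the
bistable range of $J$. For independent samples from $g$, one has $D_N=O(N^{-1/2})$
in probability.
\end{example}

\subsection{Scheme and organisation of the proof}

Fix an input $u$ and a test function $F$ on a window $[0,L]$. For a neuron with
excitability $E$ and initial voltage $v$, let $Y_E(v)$ be the sum of $F$ over its
spikes. The main task is to show that the choice of $v$ has little influence on
average over $E$. More precisely, we bound a weighted integral of $\osc Y_E$ by a
quantity of the form $\|u\|\,\|F\|_{H^1}$, with a constant independent of $L$.

First, we write $Y_E(v)$ as the time integral of a function along the orbit.
Orbits with different values of $E$ cross transversally. As a consequence, such
integrals belong to $H^{1/2}$ as functions of $v$, in the mean over $E$
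(Lemma~\ref{lem:avg}).

Next, $H^{1/2}$ fails to embed in $L^\infty$ only by the square root of the
logarithm of the Lipschitz constant. This logarithm is controlled by the growth of
the transfer matrix, whose integral in $E$ is at most of order $\|u\|^2$ by the
trace formula (Lemma~\ref{lem:log}). This produces the factor $\|u\|$. The trace
formula degenerates at the firing threshold $E=0$, which requires a dyadic
decomposition (Proposition~\ref{prop:osc}).

We may then replace the true initial voltages by Lorentzian distributions, for
which the response is computed by a contour integral. This gives
Theorem~\ref{thm:resp}.

Finally, in the network we have $u=J(s^N-s_*)$. We choose $F$ so that the left-hand
side of Theorem~\ref{thm:resp} is essentially $\|s^N-s_*\|^2$. Under (S) or (W),
the same quantity appears on the right-hand side with a factor at most $1/2$, and
can be absorbed. The resulting bound does not depend on the state at the beginning
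of the window, so it can be summed over any number of windows.

\section{Regularity of the integrals along orbits}\label{sec:reg}

In Sections~\ref{sec:reg} to~\ref{sec:resp}, we fix $L\ge1$ and a Borel function $u$
vanishing outside $[0,L]$, with $|u|\le\delta\le1$. We also fix $F\in C^1_c(0,L)$,
extended by zero, with $|F|\le1$ and $|F'|\le1$. Constants never depend on $L$, $u$
or $F$. We set
\[
U:=\|u\|+L^{1/4}\ge1 .
\]
For $E\in\R$ and $v\in\Rh$, let $V^E(t,v)$, $t\in\R$, be the orbit of
$\dot V=V^2+E+u$ with $V^E(0,v)=v$, and let $(t_k)$ be its spikes. For a bounded
Borel function $\Psi$ on $\R\times\Rh$ vanishing for large $|t|$, define
\[
Y_E(v):=\sum_kF(t_k),\qquad X_E\Psi(v):=\int_\R\Psi\big(t,V^E(t,v)\big)\,\dd t .
\]

\subsection{Averaging over the excitability}

\begin{lemma}\label{lem:avg}
For real $\Psi$ as above,
$\displaystyle\int_\R|X_E\Psi|_{1/2}^2\,\dd E\le2\pi\|\Psi\|^2$.
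\end{lemma}

\begin{proof}
For real functions on $\Rh$, with $\tilde\phi$ smooth, set
$\omega(\phi,\tilde\phi):=\int_\R\phi\,\partial_V\tilde\phi\,\dd V$. In terms of
Fourier series, $\omega(\phi,\tilde\phi)=\langle\mathcal H\phi,\tilde\phi\rangle_{1/2}$,
where $\mathcal H$ multiplies $\hat\phi_\ell$ by $-i\,\mathrm{sgn}\,\ell$ and is an
isometry for $|\cdot|_{1/2}$. Let $(e_n)_{n\ge1}$ be the nonconstant sines and
cosines, normalised so that $|e_n|_{1/2}=1$. Then
$|\phi|_{1/2}^2=\sum_n\omega(\phi,e_n)^2$.

Fix $n_0\ge1$, and define
\[
c_n(E):=\mathbf 1_{|E|\le n_0}\,\omega(X_E\Psi,e_n),\qquad
\phi^0_E:=\sum_{n\le n_0}c_n(E)e_n,\qquad Q:=\int_\R|\phi^0_E|_{1/2}^2\,\dd E<\infty .
\]
Let $\phi_E$ be defined by $\phi_E(t,V^E(t,v))=\phi^0_E(v)$. It is smooth on $\Rh$, so
that $\partial_V\phi_E=O(V^{-2})$, and it solves
\[
\partial_t\phi_E+(V^2+E+u)\,\partial_V\phi_E=0 .
\]
By M\"obius invariance, $|\phi_E(t)|_{1/2}=|\phi^0_E|_{1/2}$ for all $t$. For two
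values $E$ and $E'$, the terms containing $V^2+u$ cancel in
\[
\frac{\dd}{\dd t}\,\omega(\phi_E,\phi_{E'})
=\int_\R\big(\partial_t\phi_E\,\partial_V\phi_{E'}-\partial_t\phi_{E'}\,\partial_V\phi_E\big)\dd V
=-(E-E')\int_\R\partial_V\phi_E\,\partial_V\phi_{E'}\,\dd V .
\]
Let $[t_-,t_+]$ contain the time support of $\Psi$. Integrating in time, dividing by
$E-E'$ and integrating in $E$ and $E'$, we obtain
\[
\int_{t_-}^{t_+}\!\!\int_\R\Big|\int_\R\partial_V\phi_E\,\dd E\Big|^2\dd V\dd t
=\lim_{\epsilon\to0}\iint_{|E-E'|>\epsilon}
\frac{\omega(\phi_E,\phi_{E'})(t_-)-\omega(\phi_E,\phi_{E'})(t_+)}{E-E'}\,\dd E\,\dd E'.
\]
Convolution with $x^{-1}\mathbf 1_{|x|>\epsilon}$ has norm at most $\pi$ on $L^2(\R)$,
hence also on $L^2$ functions with values in a Hilbert space. So the right-hand side
is at most $2\pi Q$.

On the other hand, the change of variables $V=V^E(t,v)$ gives
\[
Q=\int_\R\omega(X_E\Psi,\phi^0_E)\,\dd E
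=\iint\Psi(t,V)\Big(\int_\R\partial_V\phi_E(t,V)\,\dd E\Big)\dd V\dd t
\le\|\Psi\|\sqrt{2\pi Q}.
\]
Thus $Q\le2\pi\|\Psi\|^2$, and it remains to let $n_0\to\infty$.
\end{proof}

\subsection{Trace formula and bound on the oscillation}

We recall the following consequence of the trace formula of \cite{ZF}, see
\cite{DK}. Let $q$ be real, bounded and compactly supported, and let
$\mathfrak a_q(\nu)$ be the inverse of the transmission coefficient of
$\ddot\psi+(\nu^2+q)\psi=0$. Then $|\mathfrak a_q|\ge1$ and
\begin{equation}\label{trace}
\int_0^\infty\nu^2\log|\mathfrak a_q(\nu)|\,\dd\nu\le\frac\pi{16}\|q\|^2 .
\end{equation}
The inequality extends from smooth to bounded $q$ by mollification and Fatou's
lemma. In the coordinates $(\nu\psi,\dot\psi)$, the transfer matrix across an
interval containing the support of $q$ has norm
$|\mathfrak a_q|+(|\mathfrak a_q|^2-1)^{1/2}\le2|\mathfrak a_q|$.

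\begin{lemma}\label{lem:log}
There is a Borel function $\Gamma\ge0$ on $(0,\infty)$ with
$\int_0^\infty\sqrt E\,\Gamma(E)\,\dd E\le\|u\|^2$ such that the following holds, with
\[
\Lambda(E):=\Gamma(E)+\sqrt L\,(1+E^{-1/2}).
\]
If $E>0$ and $Y_E=c+X+\tilde X$, where $c$ is a constant and $X,\tilde X$ are bounded
Borel functions, then
\[
\osc Y_E\le C\,|X|_{1/2}\,\Lambda(E)^{1/2}+2\sup|\tilde X|+C .
\]
\end{lemma}

\begin{proof}
Let $\nu=\sqrt E$. Cut $[0,L]$ into $\lceil\sqrt L\rceil$ blocks $B$ of length at most
$\sqrt L$, and set $\Gamma(E):=\sum_B\log|\mathfrak a_{u\mathbf 1_B}(\nu)|$. The bound on
$\int\sqrt E\,\Gamma$ follows from \eqref{trace}.

Let $\mathsf T_t$ be the transfer matrix from $0$ to $t$, in the coordinates
$(\nu\psi,\dot\psi)$. The radius satisfies $|\dot\varrho|\le|u|\varrho/\nu$, so an
incomplete block contributes at most $\sqrt L/\nu$ to $\log\|\mathsf T_t\|$. Therefore
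\[
\sup_{0\le t\le L}\log\|\mathsf T_t\|
\le\Gamma(E)+\lceil\sqrt L\rceil\log2+\sqrt L/\nu\le C\Lambda(E).
\]

We now view $Y_E$ as a $\pi$-periodic function of the initial angle $\theta_0$ in
\eqref{angle}. As $\det\mathsf T_t=1$, we have
$\partial\theta_t/\partial\theta_0=\varrho_0^2/\varrho_t^2\le\|\mathsf T_t\|^2$. The levels
$\pi\Z$ are crossed at speed $\nu$, so each spike time in $[0,L]$ satisfies
$|\partial t_k/\partial\theta_0|\le\nu^{-1}e^{C\Lambda(E)}$. By \eqref{sturm}, there are
at most $CL(1+\nu)$ such spikes. Hence
\[
\Lip(Y_E)\le CL(1+\nu^{-1})e^{C\Lambda(E)},\qquad\text{and so}\qquad
\log\big(2+\Lip(Y_E)\big)\le C\Lambda(E).
\]

Let $K_p$ be the Fej\'er kernel of order $p=\lceil(2+\Lip(Y_E))^2\rceil$. Then
$|Y_E-K_p*Y_E|\le C\Lip(Y_E)\,p^{-1/2}\le C$. We also have
$\osc(K_p*\tilde X)\le2\sup|\tilde X|$ and, by the Cauchy--Schwarz inequality,
\[
\osc(K_p*X)\le2\sum_{0<|\ell|\le p}|\hat X_\ell|\le C|X|_{1/2}\sqrt{\log p}.
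\]
Adding these three bounds gives the result.
\end{proof}

\section{Control of the dependence on the initial voltage}\label{sec:osc}

We first write sums over spikes as integrals along the orbit. The variable $y=-1/V$
satisfies
\[
\dot y=1+(E+u)y^2,\qquad \dd V=\dd y/y^2,
\]
and a spike is a crossing of $y=0$ from left to right. Fix a smooth function
$\chi:(0,\infty)\to[0,1]$ equal to $1$ on $(0,\frac12]$ and to $0$ on $[1,\infty)$, and
set $\chi_\lambda(y)=\chi(y/\lambda)$ for $\lambda>0$. Both $\chi_\lambda$ and its
derivative $\chi_\lambda'$ are extended by zero to $y\le0$ and to $y=\infty$. For
$f\in C^1_c(\R)$, define
\[
\cA_\lambda f(t,V):=-f(t-y)\chi_\lambda'(y),\qquad
\cB_\lambda f(t,V):=y^2\big[f'(t-y)\chi_\lambda(y)-f(t-y)\chi_\lambda'(y)\big].
\]

\begin{lemma}\label{lem:test}
For any $E\in\R$, $v\in\Rh$ and $\lambda>0$,
\begin{equation}\label{test}
\sum_kf(t_k)=X_E\big(\cA_\lambda f+(E+u)\cB_\lambda f\big)(v).
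\end{equation}
Moreover, $\|\cA_\lambda f\|\le C\lambda^{-3/2}\|f\|$ and
$\|\cB_\lambda f\|\le C(\lambda^{3/2}\|f'\|+\lambda^{1/2}\|f\|)$.
\end{lemma}

\begin{proof}
Along the orbit, the function $t\mapsto f(t-y(t))\chi_\lambda(y(t))$ has compact support
and jumps by $f(t_k)$ at each spike. Between spikes, its derivative is
\[
-(E+u)y^2f'(t-y)\chi_\lambda(y)+f(t-y)\chi_\lambda'(y)\big(1+(E+u)y^2\big).
\]
The jumps and the integral of the derivative add up to zero, which is \eqref{test}. For
the norms, integrate first in $t$ and then against $\dd y/y^2$, using that
$\chi_\lambda'$ is bounded by $C/\lambda$ and supported in $[\lambda/2,\lambda]$.
\end{proof}

The following proposition is the core of the paper.

\begin{proposition}\label{prop:osc}
For any $\varepsilon>0$, there exist $\delta_0\in(0,1]$ and $C_\varepsilon>0$ such that,
whenever $\delta\le\delta_0$,
\[
\int_\R\frac{\osc Y_E}{1+E^2}\,\dd E\le
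U\big(\varepsilon\|F\|+C_\varepsilon\|F'\|\big)+C_\varepsilon .
\]
\end{proposition}

\begin{proof}
Let $\kappa\in(0,1)$, to be chosen at the end. We split the integral into four regions.

\medskip\noindent\textbf{Step 1: Silent neurons, $E<0$.}
If $E\le-\delta$, an orbit has at most one spike, so $\osc Y_E\le2$.

Suppose that $E=-\nu^2\in(-\delta,0)$, and let $a<b$ be consecutive spikes. Multiplying
the equation for $\psi$ by $\psi$ and integrating over $(a,b)$ gives
\[
Q:=\int_a^b(\dot\psi^2+\nu^2\psi^2)\,\dd t=\int_a^bu\psi^2\,\dd t
\le\|u\|_{L^2(a,b)}\,\|\psi\|_{L^\infty(a,b)}\,\|\psi\|_{L^2(a,b)} .
\]
Since $\|\psi\|_{L^\infty}^2\le2\|\psi\|_{L^2}\|\dot\psi\|_{L^2}\le Q/\nu$ and
$\|\psi\|_{L^2}^2\le Q/\nu^2$, we get $\|u\|^2_{L^2(a,b)}\ge\nu^3$. Hence there are at
most $1+\nu^{-3}\|u\|^2$ spikes. As $E+u\le1$, they are at least $\pi$ apart, so that
$\sum_kF(t_k)^2\le C\|F\|_{H^1}^2$. By the Cauchy--Schwarz inequality,
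$|Y_E|\le C(1+|E|^{-3/4}\|u\|)\|F\|_{H^1}$. Therefore
\begin{equation}\label{s1}
\int_{-\infty}^0\frac{\osc Y_E}{1+E^2}\,\dd E\le C\delta^{1/4}\,U\|F\|_{H^1}+C .
\end{equation}

\medskip\noindent\textbf{Step 2: Neurons close to the threshold, $0<E\le\kappa^2$.}
Consider a shell $\mathcal I_\sigma=[\sigma^2,4\sigma^2]$, with $\sigma=2^{-n}\kappa$ and
$n\ge1$. By Lemma~\ref{lem:log},
\begin{equation}\label{shell}
\int_{\mathcal I_\sigma}\Lambda(E)\,\dd E\le\sigma^{-1}\|u\|^2+C\sqrt L\le C\sigma^{-1}U^2 .
\end{equation}
Set
\[
h=\sigma^{3/2},\qquad f_2(t)=\frac1h\int_{t-h}^tF,\qquad f_1=F-f_2,\qquad
\lambda_1=\sigma^{1/2},\qquad\lambda_2=\sigma^{-2/5}.
\]
We have $\|f_1\|\le h\|F'\|$, $\|f_1'\|\le2\|F'\|$, $\|f_2\|\le\|F\|$ and
$\|f_2'\|\le\|F'\|$. Write $\cA^i=\cA_{\lambda_i}f_i$ and $\cB^i=\cB_{\lambda_i}f_i$. By
Lemma~\ref{lem:test},
\[
\|\cA^1\|+\|\cB^1\|\le C\sigma^{3/4}\|F'\|,\qquad
\|\cA^2\|\le C\sigma^{3/5}\|F\|,\qquad\|\cB^2\|\le C\sigma^{-3/5}\|F\|_{H^1},
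\]
and $Y_E=Z_E+\tilde Z_E$, where
\[
Z_E:=X_E\big(\cA^1+u\cB^1+\cA^2\big)+E\,X_E\big(\cB^1+\cB^2\big),\qquad
\tilde Z_E:=X_E\big(u\cB^2\big).
\]
Since $|u|\le1$ and $E\le4\sigma^2$, Lemma~\ref{lem:avg} yields
\begin{equation}\label{Z}
\Big(\int_{\mathcal I_\sigma}|Z_E|_{1/2}^2\,\dd E\Big)^{1/2}\le C\sigma^{3/5}\|F\|_{H^1}.
\end{equation}

We bound $\tilde Z_E$ pointwise. For $0<y\le\lambda_2$, as $h\le1\le\lambda_2$,
\[
|f_2(t-y)|^2+|f_2'(t-y)|^2\le\frac1h\int_{t-2\lambda_2}^t\big(F^2+F'^2\big).
\]
The integral of the right-hand side over $t\in\R$ is at most
$2\lambda_2h^{-1}\|F\|_{H^1}^2$. Hence
\begin{equation}\label{Zt}
\sup|\tilde Z_E|\le\int_\R|u(t)|\sup_V|\cB^2(t,V)|\,\dd t
\le C\lambda_2^{5/2}h^{-1/2}\|u\|\,\|F\|_{H^1}=C\sigma^{-7/4}\|u\|\,\|F\|_{H^1}.
\end{equation}
We now apply Lemma~\ref{lem:log} and the Cauchy--Schwarz inequality, together with
\eqref{shell}, \eqref{Z}, \eqref{Zt} and $|\mathcal I_\sigma|=3\sigma^2$:
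\[
\int_{\mathcal I_\sigma}\osc Y_E\,\dd E
\le C\big(\sigma^{1/10}+\sigma^{1/4}\big)U\|F\|_{H^1}+C\sigma^2 .
\]
Summing over the shells gives
\begin{equation}\label{s2}
\int_0^{\kappa^2}\osc Y_E\,\dd E\le C\kappa^{1/10}\,U\|F\|_{H^1}+C .
\end{equation}

\medskip\noindent\textbf{Step 3: Fast neurons, $E\ge\kappa^{-2}$.}
We use \eqref{test} with $f=F$ and $\lambda=1$. By Lemma~\ref{lem:avg},
\[
\int_1^\infty E^{-2}|Y_E|_{1/2}^2\,\dd E\le C\|F\|_{H^1}^2 .
\]
Moreover $\int_{\kappa^{-2}}^\infty E^{-2}\Lambda(E)\,\dd E\le C\kappa^2U^2$. By
Lemma~\ref{lem:log} and the Cauchy--Schwarz inequality,
\begin{equation}\label{s3}
\int_{\kappa^{-2}}^\infty\frac{\osc Y_E}{1+E^2}\,\dd E\le C\kappa\,U\|F\|_{H^1}+C .
\end{equation}

\medskip\noindent\textbf{Step 4: The bulk, $\kappa^2\le E\le\kappa^{-2}$.}
In this region the constant in front of $\|F\|$ must be made small, so we subtract the
mean firing rate. Define
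\[
W_E(V):=\frac12-\frac1\pi\arctan\frac V{\sqrt E}-\chi(y).
\]
The jumps at $V=\infty$ cancel. Thus $W_E$ is Lipschitz on $\Rh$, and both $W_E$ and
$\partial_EW_E$ are $O(1/|V|)$ at infinity. Along an orbit, the derivative of
$F(t)W_E(V(t))$ has integral zero and is equal to
\[
F'W_E-\frac{\sqrt E}\pi F\Big(1+\frac u{V^2+E}\Big)-F\chi'(y)\big(1+(E+u)y^2\big).
\]
Subtracting this identity from \eqref{test}, with $f=F$ and $\lambda=1$, we obtain
\[
Y_E=\frac{\sqrt E}\pi\int_0^LF\,\dd t+X_E\Psi_E ,
\]
where
\begin{align*}
\Psi_E(t,V):={}&\big[F(t)-F(t-y)\big]\chi'(y)\big(1+(E+u)y^2\big)
+(E+u)y^2F'(t-y)\chi(y)\\
&-F'(t)W_E(V)+\frac{\sqrt E}{\pi}\,\frac{u(t)F(t)}{V^2+E}.
\end{align*}
Since $\|F-F(\cdot-y)\|\le y\|F'\|$, we have throughout the region
\[
\|\Psi_E\|+\|\partial_E\Psi_E\|\le C_\kappa\big(\|F'\|+\delta\|F\|\big).
\]
Write $X_E\Psi_E=X_E\Psi_{\kappa^2}+\int_{\kappa^2}^EX_E(\partial_E\Psi)_{E'}\,\dd E'$.
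Minkowski's inequality and Lemma~\ref{lem:avg} give
\[
\Big(\int_{\kappa^2}^{\kappa^{-2}}|X_E\Psi_E|_{1/2}^2\,\dd E\Big)^{1/2}
\le C_\kappa\big(\|F'\|+\delta\|F\|\big).
\]
The integral of $\Lambda$ over the region is at most $C_\kappa U^2$. Hence, by
Lemma~\ref{lem:log},
\begin{equation}\label{s4}
\int_{\kappa^2}^{\kappa^{-2}}\osc Y_E\,\dd E
\le C_\kappa U\big(\|F'\|+\delta\|F\|\big)+C_\kappa .
\end{equation}

\medskip\noindent\textbf{Conclusion.}
In the sum of \eqref{s1}, \eqref{s2}, \eqref{s3} and \eqref{s4}, the coefficient of
$U\|F\|$ is at most $C(\kappa^{1/10}+\delta^{1/4})+C_\kappa\delta$. We make it smaller
than $\varepsilon$ by choosing first $\kappa$ and then $\delta_0$.
\end{proof}

\section{Bound on the error between microscopic and macroscopic spike
trains}\label{sec:resp}

In this section $|I|\le A$, and constants may depend on $g$, $M$ and $A$. We set
\[
Y^+(\eta):=\sup Y_{\eta+I},\qquad Y^-(\eta):=\inf Y_{\eta+I}.
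\]
The first lemma replaces the finite population by the density $g$.

\begin{lemma}\label{lem:disc}
For either sign,
$\displaystyle\Big|\frac1N\sum_{j=1}^NY^\pm(\eta_j)-\int_\R Y^\pm g\,\dd\eta\Big|
\le C\big(L^{1/2}+L^7D_N\big)$.
\end{lemma}

\begin{proof}
By \eqref{sturm}, an orbit with excitability $\eta+I$ has at most $CL(1+\eta_+)^{1/2}$
spikes in $[0,L]$. By Assumptions~\ref{as:g} and~\ref{as:data}, the region $\eta>L^2$
therefore contributes at most $CL^{1/2}$ to the sum and to the integral.

Cut $[0,L]$ into $\lceil L^{3/2}\rceil$ equal intervals, with nodes $t^i$. Let
$\tilde Y_E(v)$ be the sum over $i$ of $F(t^i)$ times the number of spikes in
$(t^{i-1},t^i]$, and define $\tilde Y^\pm$ accordingly. Since $|F'|\le1$, we have
$|Y^\pm-\tilde Y^\pm|\le CL^{1/2}(1+\eta_+)^{1/2}$. This again contributes at most
$CL^{1/2}$.

We claim that $\tilde Y^\pm$ is a step function on $(-\infty,L^2]$. Use the angle
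\eqref{angle} with $\nu=1$. Let $\alpha_i(E)$ be the initial angle of the solution with
$\theta(t^i)=0$. It is continuous in $E$. The flow is increasing and commutes with
translation by $\pi$, so that
\[
\lfloor\theta(t^i)/\pi\rfloor=\lfloor(\theta_0-\alpha_i(E))/\pi\rfloor .
\]
Thus the spike counts are determined by the position of $\theta_0$ among the points
$\alpha_i(E)+\pi\Z$. As $E$ varies, the order of these points can only change when
$\alpha_i(E)-\alpha_{i'}(E)\in\pi\Z$ for some $i\ne i'$. This means that $E$ is a
Dirichlet eigenvalue of $-\partial_t^2-u$ between $t^i$ and $t^{i'}$. The $n$-th such
eigenvalue is at least $(\pi n/L)^2-1$. Hence each of the at most $CL^3$ pairs of nodes
gives at most $CL^2$ exceptional values below $L^2+A$.

It follows that $(-\infty,L^2]$ is partitioned into at most $CL^5$ points and intervals,
on each of which $\tilde Y^\pm$ is constant and bounded by $CL^2$. The masses given to
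each piece by the empirical distribution and by $g$ differ by at most $2D_N$. This gives
the term $CL^7D_N$.
\end{proof}

We next compute the spike train for Lorentzian initial voltages, following
\cite{OA,MPR}. For $\im z\ge0$ and $t\ge0$, let $m(t,z)$ solve
\[
\dot m=m^2+z+u,\qquad m(0,z)=i\sqrt{z+i\delta^2}\in\HH .
\]
Writing $m=-\dot\psi/\psi$, we find
$\frac{\dd}{\dd t}(|\psi|^2\im m)=|\psi|^2\im z\ge0$. Hence $m$ is globally defined,
stays in $\HH$, and is holomorphic in $z$ up to the real axis. Set
\[
r(t):=\frac1\pi\int_\R\im m(t,\eta+I)\,g(\eta)\,\dd\eta .
\]

\begin{lemma}\label{lem:lor}
We have $\int Y^-g\,\dd\eta\le\int Fr\,\dd t\le\int Y^+g\,\dd\eta$. Moreover, if $\delta$
is small enough in terms of $g$ and $A$, then
\[
\Big|\int_0^LF\,\big(r-\Phi(I)-\Phi'(I)u\big)\,\dd t\Big|
\le CU\big(\|F'\|+\delta\|F\|\big).
\]
\end{lemma}

\begin{proof}
For $a\in\HH$, let $P_a(V)=\pi^{-1}\im a/|V-a|^2$ be the density of harmonic measure. Let
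$E$ be real, and draw $v$ with density $P_{m(0,E)}$. Since the flow is M\"obius,
$V^E(t,v)$ has density $P_{m(t,E)}$. In the variable $y$, this density equals
$\pi^{-1}\im m(t,E)$ at $y=0$, where $\dot y=1$. The mean spike measure is therefore
$\pi^{-1}\im m(t,E)\,\dd t$. So $\pi^{-1}\int F\im m(t,E)\,\dd t$ is an average of
$Y_E$, and the first claim follows.

Let $m_*=i\sqrt z$. The function $\zeta=(m-m_*)/(m+m_*)$ solves
\[
\dot\zeta=2m_*\zeta+\frac{u(1-\zeta)^2}{2m_*},\qquad\text{with }\re m_*\le0 .
\]
For fixed $L$ and $|z|$ large, it follows that $|\zeta|\le1/2$ on $[0,L]$, hence
$|m|\le3|z|^{1/2}$. By Assumption~\ref{as:g}, we may move the contour from $\R$ to
$\mathcal C=\{x+ib(1+|x|):x\in\R\}$. With $z=\eta+I$, this gives
\begin{equation}\label{Phi}
r(t)=\frac1\pi\im\int_{\mathcal C}g\,m\,\dd\eta,\qquad
\Phi(I)=\frac1\pi\im\int_{\mathcal C}g\,m_*\,\dd\eta,\qquad
\Phi'(I)=-\frac1\pi\im\int_{\mathcal C}\frac g{2m_*}\,\dd\eta .
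\end{equation}

On $\mathcal C$, we have $-\re m_*=\im\sqrt z\ge\im z/(2|z|^{1/2})\ge c_0$ for some
$c_0(b,A)>0$. The difference $\mu=m-m_*$ satisfies
\begin{equation}\label{mu}
\dot\mu=2m_*\mu+\mu^2+u,\qquad|\mu(0)|\le\delta .
\end{equation}
As long as $|\mu|\le c_0$, we have $\frac{\dd}{\dd t}|\mu|\le-c_0|\mu|+|u|$. For $\delta$
small, we deduce that $|\mu|\le C\delta$ and $\|\mu\|_{L^2(0,L)}\le CU$, uniformly on
$\mathcal C$. By \eqref{mu} and an integration by parts,
\[
\Big|\int_0^LF\Big(\mu+\frac u{2m_*}\Big)\dd t\Big|
=\frac1{2|m_*|}\Big|\int_0^L\big(F'\mu+F\mu^2\big)\dd t\Big|
\le CU\big(\|F'\|+\delta\|F\|\big).
\]
We conclude by \eqref{Phi}, since $g$ is integrable on $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resp}]
By homogeneity and mollification, we may assume that $F\in C^1_c(0,L)$, with $|F|\le1$ and
$|F'|\le1$. Whatever the initial voltages,
\[
\frac1N\sum_{j=1}^NY^-(\eta_j)\le\int F\,\dd R^N\le\frac1N\sum_{j=1}^NY^+(\eta_j).
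\]
Lemma~\ref{lem:disc} and the first part of Lemma~\ref{lem:lor} then give
\[
\Big|\int F\,\dd R^N-\int Fr\,\dd t\Big|
\le\int_\R(Y^+-Y^-)\,g\,\dd\eta+C\big(L^{1/2}+L^7D_N\big).
\]
Since $g(E-I)\le C/(1+E^2)$, the integral on the right is bounded by
Proposition~\ref{prop:osc}. The second part of Lemma~\ref{lem:lor} finishes the proof,
after decreasing $\delta$ so that the total coefficient of $U\|F\|$ is at most
$\varepsilon$.
\end{proof}

\section{Mean-field limit for the network: proof of
Theorem~\ref{thm:main}}\label{sec:proof}

We write $s=s^N$. We first show that slow synapses confine the activity near $\cS$. This
is an averaging argument as in \cite{Erm}, made uniform in time.

\begin{lemma}\label{lem:trap}
Let $J$ be nondegenerate and $\rho>0$. There are $\tau_1\ge1$ and $D_*>0$, depending only
on $g,J,M,\rho$, such that the following holds when $\tau\ge\tau_1$ and $D_N\le D_*$. For
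every solution, $[0,\infty)$ is the union of a set of measure at most $C$ and of at most
$C$ intervals, on each of which $|s_t-s_*|\le\rho$ for a single $s_*\in\cS$. Here
$C=C(g,J,M,\rho,\tau)$.
\end{lemma}

\begin{proof}
Let $\tau\ge1$, and enlarge the bound $\Sigma$ of Proposition~\ref{prop:wp} so that
$\cS\subset[0,\Sigma]$. In this proof, implied constants do not depend on $\tau$.

Let $\Phi_N(I)=\frac1{\pi N}\sum_j\sqrt{(\eta_j+I)_+}$. Truncate the square root at a height
$H>0$. The truncated function is monotone in $\eta$, and the remainder is at most
$H^{-1/2}|\eta+I|^{3/4}$. Hence $|\Phi_N-\Phi|\le C(HD_N+H^{-1/2})$ on bounded sets.
Choosing $H=D_N^{-2/3}$, we get $|\Phi_N-\Phi|\le CD_N^{1/3}$.

Set $h=\sqrt\tau$ and $x_n=s_{nh}$. By \eqref{sturm}, $R^N((nh,(n+1)h])\le Ch$. By
\eqref{syn}, it follows that $|s_t-x_n|\le C\tau^{-1/2}$ on $[nh,(n+1)h]$. Using
\eqref{sturm} again, and the fact that $\Phi$ is locally Lipschitz,
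\[
R^N\big((nh,(n+1)h]\big)=h\Big(\Phi(Jx_n)+O\big(\tau^{-1/2}+D_N^{1/3}\big)\Big).
\]
With $G(x):=\Phi(Jx)-x$, this gives
\begin{equation}\label{incr}
x_{n+1}-x_n=\tau^{-1/2}\Big(G(x_n)+O\big(\tau^{-1/2}+D_N^{1/3}\big)\Big).
\end{equation}

We may assume that distinct points of $\cS$ are more than $4\rho$ apart. On
$\{x\in[0,\Sigma]:\dist(x,\cS)\ge\rho/4\}$, the function $|G|$ is bounded below by some
$c>0$. Choose $\tau_1$ and $D_*$ so that the error inside the parentheses in \eqref{incr}
is at most $c/2$, and so that $|s_t-x_n|\le\rho/8$ on $[nh,(n+1)h]$.

Let $[\alpha,\beta]$ be one of the finitely many components of
$\mathcal K=\{x\in[0,\Sigma]:\dist(x,\cS)\ge\rho/2\}$, and suppose that $G>0$ on it (the
other case is symmetric). Whenever $x_n\in[\alpha,\beta+\rho/4]$, we have
$x_{n+1}\ge x_n+c\tau^{-1/2}/2$. As the steps are at most $\rho/8$, the sequence never
returns to $[\alpha,\beta]$ once it has exceeded $\beta$. Hence $x_n\in\mathcal K$ for at
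most $C\sqrt\tau$ values of $n$. The other values of $n$ form at most $C\sqrt\tau+1$ runs.
Along each run, $x_n$ stays within $\rho/2$ of a single point of $\cS$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $J=0$ is covered by (W), so in case (S) we assume $J\ne0$.

\medskip\noindent\textbf{Step 1: Estimate on one window.}
Let $s_*\in\cS$ be such that $a:=1-J\Phi'(Js_*)\ne0$, and let $A\ge|Js_*|$. For
$\varepsilon>0$, let $\delta$ and $C_\varepsilon$ be the constants of
Theorem~\ref{thm:resp}. Assume that
\begin{equation}\label{gain}
|J|\Big(\frac\varepsilon{|a|}+\frac{C_\varepsilon}\tau\Big)\le\frac12 .
\end{equation}
Consider a time window of length $L\le D_N^{-1/7}$ on which $|J(s_t-s_*)|\le\delta$. We
claim that
\begin{equation}\label{window}
\int_{\text{window}}|s_t-s_*|^2\,\dd t\le C\sqrt L ,
\end{equation}
where from now on $C$ may depend on $\tau$ and $J$, but not on the window or on the
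solution.

This is clear for $L\le2$, since $s$ is bounded. For $L>2$, translate the window to
$[0,L]$ and set $x=(s-s_*)\mathbf 1_{[0,L]}$. Let $\tilde F$ be the bounded solution on $\R$
of $a\tilde F-\tau\tilde F'=x$. It is the convolution of $x$ with a one-sided exponential,
so $\|\tilde F\|_{W^{1,\infty}}\le C$. By Plancherel's theorem,
$\|\tilde F\|\le\|x\|/|a|$ and $\|\tilde F'\|\le\|x\|/\tau$. Define
$F(t)=\min(1,t,L-t)\,\tilde F(t)$ on $[0,L]$. Then
\[
\|F\|\le\frac{\|x\|}{|a|},\qquad\|F'\|\le\frac{\|x\|}\tau+C,\qquad
\|F\|_{W^{1,\infty}}\le C,\qquad\int_0^L(aF-\tau F')\,x\,\dd t\ge\|x\|^2-C .
\]
Testing \eqref{syn} against $F$, and using $s_*=\Phi(Js_*)$, we obtain
\[
\int_0^L(aF-\tau F')\,x\,\dd t
=\int F\,\dd R^N-\int_0^LF\,\big(\Phi(Js_*)+\Phi'(Js_*)Jx\big)\,\dd t .
\]
On the window, the neurons are orbits driven by $I+u$, with $I=Js_*$ and $u=Jx$.
Theorem~\ref{thm:resp} holds for every input and all initial voltages, so it applies
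although $u$ is produced by the neurons themselves. As $L^7D_N\le1$, it gives
\[
\|x\|^2\le\big(|J|\,\|x\|+L^{1/4}\big)
\Big[\Big(\frac\varepsilon{|a|}+\frac{C_\varepsilon}\tau\Big)\|x\|+C\Big]+C\sqrt L .
\]
By \eqref{gain}, $\|x\|^2\le\frac12\|x\|^2+CL^{1/4}\|x\|+C\sqrt L$. This proves
\eqref{window}.

\medskip\noindent\textbf{Step 2: Choice of the thresholds.}
In case (S), let $A=|J|\max\cS$, let $a_0>0$ be the minimum of $|a|$ over $\cS$, and take
$\varepsilon=a_0/(4|J|)$. This fixes $\delta$ and $C_\varepsilon$. Apply
Lemma~\ref{lem:trap} with $\rho=\delta/|J|$, and set
$\tau_0=\max(\tau_1,4|J|C_\varepsilon)$. Then \eqref{gain} holds at every point of $\cS$.
We may assume that $D_N\le D_*$, because otherwise the theorem follows from the boundedness
of $s$.

In case (W), start with $|J|\le1$. The set $\cS$ and the range of $s$ are then contained in
an interval $[0,\Sigma]$ which does not depend on $J$. Take $A=\Sigma$ and
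$\varepsilon=1$, which fixes $\delta$ and $C_\varepsilon$. Choose $J_0\le1$ such that
\[
J_0\Sigma\le\delta,\qquad J_0\sup_{|I|\le\Sigma}|\Phi'(I)|\le\tfrac12,\qquad
J_0\big(2+C_\varepsilon/\tau\big)\le\tfrac12 .
\]
Then $\cS$ is a single point, $a\ge1/2$, \eqref{gain} holds, and
$|J(s_t-s_*)|\le\delta$ for all $t\ge0$.

\medskip\noindent\textbf{Step 3: Summation over the windows.}
In both cases, up to a set of measure at most $C$, the half-line is covered by at most $C$
intervals on which Step~1 applies. Let $L=\min(T,D_N^{-1/7})\ge1$. The parts of these
intervals that lie in $[t_0,t_0+T]$ can be cut into at most $T/L+C$ windows of length at
most $L$. By \eqref{window},
\[
\int_{t_0}^{t_0+T}\dist(s_t,\cS)^2\,\dd t\le C\Big(\frac TL+C\Big)\sqrt L+C\le CTL^{-1/2},
\]
which is \eqref{main1}. One of the intervals is unbounded. The same summation on that
interval, where $s_*$ is fixed, gives \eqref{main2}.
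\end{proof}

\section{Proof of Corollary~\ref{cor}}\label{sec:cor}

\begin{proof}
Let $x=s^N-s_*$. By \eqref{syn},
\[
\frac{R^N((t,t+w])}w-s_*=\frac\tau w\,(x_{t+w}-x_t)+\frac1w\int_t^{t+w}x_{t'}\,\dd t' .
\]
Hence (i) follows from \eqref{main2} and Jensen's inequality.

For (ii), let $u=Jx$. By \eqref{main2}, we have
$\limsup_TT^{-1}\int_0^T|u|\le k^2$ with $k=CD_N^{1/56}$. Fix $j$, set $E=\eta_j+Js_*$, and
use the angle \eqref{angle} with $\nu=\max(\sqrt{E_+},k)$. Then $n_j(T)$ differs from
$(\theta_T-\theta_0)/\pi$ by at most $1$. If $E\ge k^2$, we have
$|\dot\theta-\sqrt E|\le|u|/k$. If $E<k^2$, we have $\dot\theta\le k+|u|/k$, while
$n_j(T)\ge0$ and $\sqrt{E_+}\le k$. In both cases, the upper limit in (ii) is at most
$2k/\pi$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:wp}}\label{app}

\begin{proof}
Between spikes, $s^N$ decays exponentially and the voltages follow their Riccati
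equations. At a spike time, $s^N$ increases by $(N\tau)^{-1}$ for each spiking neuron. This
defines a unique solution, with $s^N\ge0$, up to a possible accumulation time of spikes.

Let $t$ be smaller than that time, and let $\Sigma_t=\sup_{[0,t]}s^N<\infty$. By
\eqref{sturm} and Jensen's inequality, any interval of length at most $1$ in $[0,t]$ has
$R^N$-mass at most $1+\pi^{-1}(M^{2/3}+\sqrt{|J|\Sigma_t})$. We insert this bound in
\[
s^N_{t'}=e^{-t'/\tau}s^N_0+\frac1\tau\int_{(0,t']}e^{-(t'-t'')/\tau}R^N(\dd t''),
\qquad t'\le t,
\]
and use $\tau^{-1}(1-e^{-1/\tau})^{-1}\le1+\tau^{-1}$. This gives
\[
\Sigma_t\le M+(1+\tau^{-1})\Big(1+M^{2/3}+\sqrt{|J|\Sigma_t}\Big).
\]
Hence $\Sigma_t\le\Sigma$, with $\Sigma$ as in the statement. By \eqref{sturm}, the spikes
cannot accumulate, and the solution is global.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AvV} L.~F. Abbott and C.~van Vreeswijk, \emph{Asynchronous states in networks of
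pulse-coupled oscillators}, Phys. Rev. E \textbf{48} (1993), 1483--1490.

\bibitem{BG} H.~Brezis and T.~Gallouet, \emph{Nonlinear Schr\"odinger evolution equations},
Nonlinear Anal. \textbf{4} (1980), 677--681.

\bibitem{CRT} N.~Cazacu, A.~Richard and M.~Toma\v{s}evi\'c, \emph{Uniform-in-time
propagation of chaos for singular $L^k$ interaction kernels with rates}, arXiv:2610.15852.

\bibitem{DK} P.~Deift and R.~Killip, \emph{On the absolutely continuous spectrum of
one-dimensional Schr\"odinger operators with square summable potentials}, Comm. Math. Phys.
\textbf{203} (1999), 341--347.

\bibitem{DT} F.~Delarue and A.~Tse, \emph{Uniform in time weak propagation of chaos on the
torus}, arXiv:2104.14973.

\bibitem{DRM} F.~Devalle, A.~Roxin and E.~Montbri\'o, \emph{Firing rate equations require a
spike synchrony mechanism to correctly describe fast oscillations in inhibitory networks},
PLoS Comput. Biol. \textbf{13} (2017), e1005881.

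\bibitem{DF} H.~Dietert and B.~Fernandez, \emph{The mathematics of asymptotic stability in
the Kuramoto model}, arXiv:1801.01309.

\bibitem{Erm} B.~Ermentrout, \emph{Reduction of conductance-based models with slow synapses
to neural nets}, Neural Comput. \textbf{6} (1994), 679--695.

\bibitem{EK} G.~B. Ermentrout and N.~Kopell, \emph{Parabolic bursting in an excitable system
coupled with a slow oscillation}, SIAM J. Appl. Math. \textbf{46} (1986), 233--253.

\bibitem{HKPZ} S.-Y. Ha, J.~Kim, J.~Park and X.~Zhang, \emph{Uniform stability and
mean-field limit for the augmented Kuramoto model}, Netw. Heterog. Media \textbf{13} (2018),
297--322.

\bibitem{HM} D.~Hansel and G.~Mato, \emph{Asynchronous states and the emergence of synchrony
in large networks of interacting excitatory and inhibitory neurons}, Neural Comput.
\textbf{15} (2003), 1--56.

\bibitem{Kato} T.~Kato, \emph{Wave operators and similarity for some non-selfadjoint
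operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem{KK} V.~V. Klinshov and S.~Yu. Kirillov, \emph{Shot noise in next-generation neural
mass models for finite-size networks}, Phys. Rev. E \textbf{106} (2022), L062302.

\bibitem{Lan} C.~Lancellotti, \emph{On the Vlasov limit for systems of nonlinearly coupled
oscillators without noise}, Transport Theory Statist. Phys. \textbf{34} (2005), 523--535.

\bibitem{LBS} T.~B. Luke, E.~Barreto and P.~So, \emph{Complete classification of the
macroscopic behavior of a heterogeneous network of theta neurons}, Neural Comput.
\textbf{25} (2013), 3207--3234.

\bibitem{MMS} S.~A. Marvel, R.~E. Mirollo and S.~H. Strogatz, \emph{Identical phase
oscillators with global sinusoidal coupling evolve by M\"obius group action}, Chaos
\textbf{19} (2009), 043104.

\bibitem{MPR} E.~Montbri\'o, D.~Paz\'o and A.~Roxin, \emph{Macroscopic description for
networks of spiking neurons}, Phys. Rev. X \textbf{5} (2015), 021028.

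\bibitem{MV} H.~L. Montgomery and R.~C. Vaughan, \emph{Hilbert's inequality}, J. London
Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{OA} E.~Ott and T.~M. Antonsen, \emph{Low dimensional behavior of large systems of
globally coupled oscillators}, Chaos \textbf{18} (2008), 037113.

\bibitem{Ryoo} S.-Y. Ryoo, \emph{Almost global convergence of the Winfree model},
arXiv:2601.01203.

\bibitem{Sim} B.~Simon, \emph{Spectral averaging and the Krein spectral shift}, Proc. Amer.
Math. Soc. \textbf{126} (1998), 1409--1413.

\bibitem{Str} S.~H. Strogatz, \emph{From Kuramoto to Crawford: exploring the onset of
synchronization in populations of coupled oscillators}, Phys. D \textbf{143} (2000), 1--20.

\bibitem{ZF} V.~E. Zakharov and L.~D. Faddeev, \emph{Korteweg--de Vries equation: a
completely integrable Hamiltonian system}, Funct. Anal. Appl. \textbf{5} (1971), 280--287.

\end{thebibliography}
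\end{document}
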